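\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A Short Proof of the Weak Continuity of the Benjamin-Ono Flow Map on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Cui and Kenig that the Benjamin-Ono flow is weakly continuous in $L^2(\R)$, including weak convergence in every admissible Strichartz space. Both parts follow from one $L^\infty$ bound for a linear first-order equation, proved by taking an imaginary part and applying Cauchy's theorem. No gauge transformation, Bourgain space, dyadic decomposition or uniqueness theorem for rough solutions is needed. The argument also constructs the $L^2$ flow from the smooth one.
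\end{abstract}

\section{Introduction}

We are concerned with real-valued solutions of the Benjamin-Ono equation
\begin{equation}\label{BO}
\left\{
\begin{array}{l}
\partial_tu+\mathcal H\partial_x^2u+u\partial_xu=0,\quad x\in\R,\ t\in\R,\\
u(x,0)=\phi(x),\quad x\in\R,
\end{array}
\right.
\end{equation}
where $\mathcal H$ is the Fourier multiplier with symbol $-i\operatorname{sgn}\xi$.

This equation describes long internal waves in a deep fluid \cite{B,O}. It is classical \cite{ABFS,I} that each real $\phi\in H^\infty:=\bigcap_mH^m(\R)$ gives rise to a unique solution $u\in C^\infty(\R,H^\infty)$, and that $\|u(t)\|_2=\|\phi\|_2$. We call these the \emph{smooth} solutions. Ionescu and Kenig \cite{IK} proved that, for every $T>0$, the map $\phi\mapsto u$ has a unique continuous extension from $L^2(\R)$ to $C([-T,T],L^2(\R))$. This defines the flow maps $S(t)$ on $L^2(\R)$. By density, they form a group and preserve the norm.

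Weak continuity of the flow is an ingredient in proofs of asymptotic stability of solitons; see Kenig and Martel \cite{KM} for the energy space. In $L^2$ it fails on the circle \cite{M}, but Cui and Kenig \cite{CK} proved that it holds on the line. They obtained local compactness in the function spaces of \cite{IK} and passed to the limit in a gauge-transformed system. Molinet and Pilod \cite[Section 6]{MP} shortened the argument. Their proof rests on a uniqueness theorem for $L^2$ solutions, which requires a gauge transformation and bilinear estimates in Bourgain spaces. Both proofs follow the scheme of Goubet and Molinet \cite{GM}. Later, Ifrim and Tataru \cite{IT} derived the $L^2$ theory and its Strichartz bounds by normal forms, and Killip, Laurens and Vi\c san \cite{KLV} proved well-posedness in $H^s$ for $s>-1/2$ by commuting flows. The latter does not by itself give weak continuity, since the embedding $L^2(\R)\subset H^s(\R)$, $s<0$, is not compact.

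Our starting point is the explicit formula of G\'erard \cite{G1}, which Chen \cite{C} extended to $L^2$ data. Formulas of this type have been used to identify weak limits in \cite{G2,C}. For the continuum Calogero-Moser equation they have given well-posedness \cite{KLV2} and dispersive decay \cite{HK,KLMV}. We derive the version that we need, for smooth solutions only. It reads
\[
\Bigl(u(t),\frac1{x-\bar z}\Bigr)=(\phi,k),\qquad
(x-\bar z)k-2itk'+tP_+(\phi k)=1,
\]
where $\Im z>0$, $P_+$ is the projection onto positive frequencies, and $k=P_+k$.

Our main point is that $\|k\|_\infty\le C|t|^{-1/2}$, \emph{uniformly in $z$}, whenever $|t|\,\|\phi\|_2^4$ is small (Lemma \ref{key}). This bound does two things. It is a dispersive estimate for a unitary linear flow that carries $P_+u$, so the Strichartz bounds follow by the usual $TT^*$ argument. Together with an energy identity, it also shows that $\phi\mapsto k$ turns weak convergence into strong convergence (Lemma \ref{compact}), so that $(\phi,k)$ is weakly continuous. These two lemmas are the contribution of this paper. An $L^\infty$ bound also underlies \cite{C}, but the one used there degenerates as $\Im z\to0$.

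A pair $(p,q)$ is called \emph{admissible} if $2\le p\le\infty$, $4\le q\le\infty$ and $2/q=1/2-1/p$. The following is Theorem 1.1 of \cite{CK}.

\begin{theorem}\label{main}
Let $\phi_n\rightharpoonup\phi$ in $L^2(\R)$, let $u_n(t)=S(t)\phi_n$ and $u(t)=S(t)\phi$, and let $T>0$.

$(i)$ For every admissible pair $(p,q)$, $u_n\rightharpoonup u$ in $L^q([-T,T],L^p(\R))$. If $p$ or $q$ is infinite, the convergence is weak-$*$, that is, against $L^{q'}([-T,T],L^{p'}(\R))$.

$(ii)$ For every $\varphi\in L^2(\R)$,
\[
\lim_{n\to\infty}\,\sup_{|t|\le T}|(u_n(t)-u(t),\varphi)|=0 .
\]
\end{theorem}

Section 2 recalls the Lax pair, with proofs. Section 3 contains the $L^\infty$ bound and the Strichartz estimates, and Section 4 proves Theorem \ref{main}. The only facts about \eqref{BO} that we quote are the existence of smooth solutions and the definition of $S(t)$ given above. The remark at the end of the paper shows that the continuous extension defining $S(t)$ also follows from our argument.

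\medskip
\noindent\textbf{Notations:}
\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L^p(\R)$, $(f,g)=\int f\bar g\,dx$, and a prime on a function denotes $\partial_x$.
\item $P_\pm$ are the Fourier projections onto $\pm[0,\infty)$, $L^2_\pm=P_\pm L^2$, and $H^\infty_\pm=H^\infty\cap L^2_\pm$. The spaces $H^\infty_\pm$ are algebras, and complex conjugation exchanges them.
\item For $z$ in the upper half-plane $\C_+$ we put $e_z(x)=(x-\bar z)^{-1}$, so that $e_z\in H^\infty_+$. Functions in $L^2_+$ are identified with their holomorphic extensions to $\C_+$, which are also their Poisson integrals. Thus $(f,e_z)=2\pi i\,(P_+f)(z)$ for $f\in L^2$. For $f\in L^2_+$ and $y>0$,
\begin{equation}\label{hardy}
|f(x+iy)|\le y^{-1/2}\|f\|_2,\qquad \|f(\cdot+iy)\|_p\le\|f\|_p\quad(p=2,\infty).
\end{equation}
\item For $R>0$, $X_R$ is the set of real $\phi$ with $\|\phi\|_2\le R$, and $\delta=\delta(R)=\frac12(16R)^{-4}$. Note that $X_R\cap H^\infty$ is dense in $X_R$.
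\end{itemize}

\section{Review of the Lax pair}

The results of this section are known. The Lax pair goes back to \cite{BK,N}, and we use it in the form found in \cite{W,KLV}. Lemma \ref{formula} is the adjoint form of G\'erard's formula \cite{G1}.

Let $u$ be a smooth solution, $v=u/2$ and $v_\pm=P_\pm v$. Then
\begin{equation}\label{v}
\partial_tv=i(v_+-v_-)''-2vv'.
\end{equation}
Define the time-dependent differential operators
\[
\Lambda=-i\partial_x+v,\qquad A=i\partial_x^2-2v\partial_x-2v_-' ,
\]
and let $L=P_+\Lambda$ and $B=P_+A$, acting on $H^\infty_+$. Explicitly,
\begin{equation}\label{LB}
Lf=-if'+P_+(vf),\qquad Bf=if''-2P_+(vf)'+2v_+'f .
\end{equation}
We have $A=i\partial_x^2-(2v\partial_x+v')+(v_+'-v_-')$, and $v_+'-v_-'$ is purely imaginary. So $A$ and $B$ are skew-symmetric. Hence, for $g\in C^1(\R,H^\infty_+)$,
\begin{equation}\label{energy}
\|g(s)\|_2\le\|g(t)\|_2+\Bigl|\int_t^s\|(\partial_r-B(r))g(r)\|_2\,dr\Bigr| .
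\end{equation}

\begin{lemma}\label{lax}
We have $\partial_tv_+=Bv_+$ and $\partial_tL=[B,L]$.
\end{lemma}

\begin{proof}
The first identity follows from \eqref{v}, \eqref{LB} and $P_+(v^2)=2P_+(vv_+)-v_+^2$. For the second, a direct computation gives
\[
[A,\Lambda]=iv''-2vv'-2iv_-''=\partial_tv .
\]
Let $f\in H^\infty_+$ and $h=P_-(vf)$. Then $P_-\Lambda f=h$ and $P_-Af=-2h'$, so
\[
[B,L]f=P_+[A,\Lambda]f-P_+Ah-2P_+\Lambda h' .
\]
The last two terms cancel, because $P_+Ah=-2P_+(vh')$ and $P_+\Lambda h'=P_+(vh')$.
\end{proof}

\begin{lemma}\label{flow}
For $f\in H^\infty_+$ and $t\in\R$ there is a unique $k\in C^1(\R,H^\infty_+)$ with $\partial_sk=B(s)k$ and $k(t)=f$. The maps $U(s,t):f\mapsto k(s)$ extend to unitary operators on $L^2_+$, and
\[
U(s,t)U(t,r)=U(s,r),\qquad P_+u(t)=U(t,0)P_+\phi .
\]
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{energy}. For existence, let $Q_N$ be the Fourier projection onto $[0,N]$, and solve the linear ordinary differential equation $\partial_sk_N=Q_NAk_N$, $k_N(t)=Q_Nf$, in $Q_NL^2$. Since $A$ is skew-symmetric and $[\partial_x^m,A]$ has order at most $m$, Gronwall's inequality bounds $k_N$ in every $H^m$, uniformly in $N$ and locally uniformly in $s$. Therefore $\|(\partial_s-B)k_N\|_2=O(1/N)$. By \eqref{energy} and interpolation, $k_N$ converges in every $H^m$, locally uniformly in $s$, to a solution. The remaining assertions follow from skew-symmetry, uniqueness and Lemma \ref{lax}.
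\end{proof}

\begin{lemma}\label{formula}
For $z\in\C_+$ and $s,t\in\R$, the function $k(s)=U(s,t)e_z$ satisfies
\begin{equation}\label{ode}
(x-\bar z)k(s)+2(t-s)L(s)k(s)=1 .
\end{equation}
\end{lemma}

\begin{proof}
We approximate the functions $x$ and $1$ by
\[
a=\frac{e^{i\eps x}-1}{i\eps},\qquad \chi=\frac ax=\int_0^1e^{i\eps\theta x}\,d\theta,\qquad 0<\eps\le1 .
\]
Multiplication by $a$ preserves $H^\infty_+$. Also $\chi\in H^\infty_+$ and $|\chi|\le1$. As $\eps\to0$, we have $\chi\to1$ pointwise and $\|\chi'\|_2+\|\chi''\|_2\to0$. Put
\[
g=(a-\bar z)k+2(t-s)Lk-\chi\in C^1(\R,H^\infty_+),\qquad h=P_-(vk).
\]
From \eqref{LB} and $P_+(vak)=aP_+(vk)+P_+(ah)$ we get
\[
B(ak)-aBk=-2a'Lk+ia''k-2P_+(ah)' .
\]
Lemma \ref{lax} gives $(\partial_s-B)Lk=0$. Hence
\[
(\partial_s-B)g=2(e^{i\eps x}-1)Lk+\eps e^{i\eps x}k+2P_+(ah)'+B\chi .
\]
As $\eps\to0$, each term on the right tends to $0$ in $L^2$, and it stays bounded for $s$ in compact sets. This is clear for the first two terms. For the third, $P_+(ah)$ has its Fourier support in $[0,\eps]$, so
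\[
\|P_+(ah)'\|_2\le\eps\|ah\|_2=\|(e^{i\eps x}-1)h\|_2 .
\]
For the fourth, $P_+v_-'=0$ gives $B\chi=P_+\bigl(i\chi''-2v\chi'-2v_-'(\chi-1)\bigr)$.

Moreover, $g(t)=\bar z(\chi-1)e_z\to0$ in $L^2$. So \eqref{energy} shows that $g(s)\to0$ in $L^2$. Since $g(s)$ converges pointwise to the difference of the two sides of \eqref{ode}, the lemma follows.
\end{proof}

\section{Preliminary estimates}

The next lemma is the main estimate of the paper. It adapts the familiar derivation of dispersive decay from a commuting vector field (see \cite[Section 3]{IT}) to an equation with an $L^2$ potential.

\begin{lemma}\label{key}
Let $v\in H^\infty$ be real, $z\in\C_+$, $\tau\in\R\setminus\{0\}$, and assume that $|\tau|^{1/4}\|v\|_2\le\eta:=1/32$. If $k\in H^\infty_+$ satisfies
\[
(x-\bar z)k+\tau\bigl(-ik'+P_+(vk)\bigr)=1,
\]
then $\|k\|_\infty\le33\,|\tau|^{-1/2}$.
\end{lemma}

\begin{proof}
Replace $k$ and $v$ by $\lambda k(\Re z+\lambda x)$ and $\lambda v(\Re z+\lambda x)$, where $\lambda=|\tau|^{1/2}$. This reduces the lemma to the case $\tau=\pm1$, $z=ib$ with $b>0$, and $\|v\|_2\le\eta$.

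Let $M=\|k\|_\infty$, which is finite. Write $vk=g+\bar h$ with $g,h\in H^\infty_+$, so that $\|g\|_2,\|h\|_2\le\eta M$. The equation can be written as
\[
(x+ib)k-i\tau k'+\tau vk=1+\tau\bar h .
\]
We multiply by $\bar k$ and take imaginary parts. The potential drops out, and
\[
b|k|^2-\frac\tau2\bigl(|k|^2\bigr)'=-\Im F,\qquad F:=k(1+\tau h).
\]
Integrate from $x$ towards $+\infty$ if $\tau=1$, and from $-\infty$ to $x$ if $\tau=-1$. Since $b|k|^2\ge0$ and $k$ vanishes at infinity, we obtain
\begin{equation}\label{sup}
\frac12M^2\le\sup_{\alpha<\beta}\Bigl|\Im\int_\alpha^\beta F\,dx\Bigr| .
\end{equation}

The function $F$ is holomorphic in $\C_+$ and continuous up to the boundary. We may therefore replace $[\alpha,\beta]$ by the other three sides of the rectangle with top side $\Gamma=[\alpha+i,\beta+i]$. By \eqref{hardy}, the two vertical sides contribute at most
\begin{equation}\label{vertical}
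2\int_0^1M\bigl(1+\eta My^{-1/2}\bigr)\,dy=2M+4\eta M^2 .
\end{equation}
On $\Gamma$ we use the equation again. It extends holomorphically to $w\in\C_+$ as
\begin{equation}\label{ext}
k(w)=\frac{1+i\tau k'(w)-\tau g(w)}{w+ib}.
\end{equation}
On the line $\Im w=1$ we have $|k'|\le M$ by Cauchy's inequality, $|g|\le M$ by \eqref{hardy}, and $\int|w+ib|^{-2}dx\le\pi$. Thus $\|k(\cdot+i)\|_2\le2(1+2M)$, and
\begin{equation}\label{top1}
\Bigl|\int_\Gamma kh\,dw\Bigr|\le2(1+2M)\,\eta M .
\end{equation}
Finally, we integrate \eqref{ext} over $\Gamma$, treating the term with $k'$ by parts:
\[
\int_\Gamma k\,dw=\int_\Gamma\frac{dw}{w+ib}
+i\tau\Bigl[\frac{k}{w+ib}\Bigr]_{\alpha+i}^{\beta+i}
+i\tau\int_\Gamma\frac{k\,dw}{(w+ib)^2}
-\tau\int_\Gamma\frac{g\,dw}{w+ib}.
\]
The imaginary part of the first term is a change of argument, of size at most $\pi$. The other three terms are bounded by $2M$, $\pi M$ and $2\eta M$, respectively. Combining these bounds with \eqref{sup}, \eqref{vertical} and \eqref{top1} gives
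\[
\frac12M^2\le\pi+8M+8\eta M^2=\pi+8M+\frac14M^2 .
\]
Hence $M\le33$.
\end{proof}

Let $u$ be a smooth solution with $\phi\in X_R$. Then $\|v(s)\|_2\le R/2$ for all $s$. Lemmas \ref{formula} and \ref{key}, with $\tau=2(t-s)$, give
\begin{equation}\label{disp}
\|U(s,t)e_z\|_\infty\le33\,|t-s|^{-1/2}\qquad\text{for all } z\in\C_+ \text{ and } 0<|t-s|\le\delta .
\end{equation}
The standard $TT^*$ argument \cite{GV} now recovers the Strichartz bounds known from \cite{CK,IT}.

\begin{corollary}\label{strichartz}
If $\phi\in X_R$, $T>0$ and $(p,q)$ is admissible, then $u(t)=S(t)\phi$ satisfies $\|u\|_{L^q([-T,T],L^p)}\le C(R,T,p)$.
\end{corollary}

\begin{proof}
We have $\|u(t)\|_p\le R^{2/p}\|u(t)\|_\infty^{1-2/p}$, and $q(1-2/p)=4$ when $p>2$. So it suffices to treat $(p,q)=(\infty,4)$. By density and Fatou's lemma we may assume that $\phi\in H^\infty$. By conservation of the norm we may replace $[-T,T]$ by $J=(0,\delta)$.

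For $f\in C_0^\infty(\R)$ and $y>0$, Cauchy's formula reads
\[
(P_+f)(\cdot+iy)=-\frac1{2\pi i}\int f(a)\,e_{a+iy}\,da,
\]
where the integral converges in $L^2_+$. Apply $U(s,t)$, use \eqref{disp}, and let $y\to0$. This gives
\[
\|U(s,t)P_+f\|_\infty\le C|t-s|^{-1/2}\|f\|_1\qquad(s,t\in J,\ s\ne t).
\]
Given $G\in C_0^\infty(\R\times J)$, put $\Phi=\int_JU(0,t)P_+G(t)\,dt$. By the last bound and the Hardy-Littlewood-Sobolev inequality,
\begin{align*}
\|\Phi\|_2^2&=\int_J\!\int_J\bigl(U(s,t)P_+G(t),G(s)\bigr)\,ds\,dt\\
&\le C\int_J\!\int_J\frac{\|G(t)\|_1\|G(s)\|_1}{|t-s|^{1/2}}\,ds\,dt
\le C\|G\|_{L^{4/3}(J,L^1)}^2 .
\end{align*}
Lemma \ref{flow} gives $\int_J(P_+u(t),G(t))\,dt=(\phi,\Phi)$. By duality, $\|P_+u\|_{L^4(J,L^\infty)}\le CR$. Since $u=2\Re P_+u$, the proof is complete.
\end{proof}

\section{The proof of Theorem \ref{main}}

We first record the compactness that replaces the uniqueness theorems used in earlier proofs.

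\begin{lemma}\label{compact}
Fix $R>0$, $0<|t|\le\delta$ and $z\in\C_+$. There is a map $K:X_R\to L^2_+$ such that
\begin{equation}\label{rep}
(S(t)\phi,e_z)=(\phi,K\phi)
\end{equation}
for all $\phi\in X_R\cap H^\infty$, and such that $\|K\phi_n-K\phi\|_2\to0$ whenever $\phi_n\rightharpoonup\phi$ in $X_R$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $R$, $t$ and $z$. For $\phi\in X_R\cap H^\infty$, let $K\phi=U(0,t)e_z$, where $U$ is the propagator associated with the solution issuing from $\phi$. Then \eqref{rep} follows from Lemma \ref{flow}. By Lemma \ref{formula}, $k=K\phi$ solves
\begin{equation}\label{k}
(x-\bar z)k-2itk'+tP_+(\phi k)=1 .
\end{equation}
By \eqref{disp}, $\|k\|_\infty\le C$. Then \eqref{k} bounds $k'$ in $L^2(-r,r)$ for each $r>0$. Thus
\begin{equation}\label{holder}
\|K\phi\|_\infty\le C,\qquad |K\phi(x)-K\phi(y)|\le C_r|x-y|^{1/2}\quad(|x|,|y|\le r).
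\end{equation}

Let also $\psi\in X_R\cap H^\infty$, and put $w=K\psi-K\phi$. Subtracting the two equations \eqref{k} gives
\[
(x-\bar z)w-2itw'+tP_+(\psi w)=-tP_+\bigl((\psi-\phi)K\phi\bigr).
\]
In particular, $xw\in L^2$. Take the inner product with $w$ and keep the imaginary part:
\begin{equation}\label{diff}
(\Im z)\,\|K\psi-K\phi\|_2^2=-t\,\Im\int(\psi-\phi)\,K\phi\;\overline{(K\psi-K\phi)}\,dx .
\end{equation}
By \eqref{holder} and \eqref{diff}, $\|K\psi-K\phi\|_2\le C\|\psi-\phi\|_2$. Hence $K$ extends continuously to $X_R$. The bounds \eqref{holder} persist for the extension. So does \eqref{diff}, because the product of two uniformly bounded sequences that converge in $L^2$ also converges in $L^2$.

Now let $\phi_n\rightharpoonup\phi$ in $X_R$, and put $f_n=K\phi\;\overline{(K\phi_n-K\phi)}$. By \eqref{holder} and the Arzel\`a-Ascoli theorem, every subsequence of $(f_n)$ has a further subsequence that converges pointwise. Since $|f_n|\le2C|K\phi|\in L^2$, that subsequence converges in $L^2$. Thus $(f_n)$ is precompact in $L^2$, and so $\int(\phi_n-\phi)f_n\,dx\to0$. Taking $\psi=\phi_n$ in \eqref{diff} completes the proof.
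\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $R$ so that $X_R$ contains $\phi$ and all the $\phi_n$. Then it contains every $u(t)$ and $u_n(t)$. There are three steps.

\medskip
\emph{Step 1: Convergence at a fixed time.} Let $0<|t|\le\delta$. Both sides of \eqref{rep} are norm continuous in $\phi$, so \eqref{rep} holds on all of $X_R$. By Lemma \ref{compact}, for every $z\in\C_+$,
\[
(u_n(t),e_z)=(\phi_n,K\phi_n)\longrightarrow(\phi,K\phi)=(u(t),e_z).
\]
The solutions are real, so the same convergence holds against $\bar e_z$. The functions $e_z$ and $\bar e_z$ span a dense subspace of $L^2$, since any $f$ orthogonal to all of them has $P_+f=P_+\bar f=0$. Hence $u_n(t)\rightharpoonup u(t)$. As $\delta$ depends only on $R$, the group property extends this to every $t\in\R$.

\medskip
\emph{Step 2: Proof of $(ii)$.} By density we may take $\varphi\in C_0^\infty(\R)$. For smooth $\psi\in X_R$, equation \eqref{BO} gives
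\begin{equation}\label{lip}
|(S(t)\psi-S(s)\psi,\varphi)|\le|t-s|\bigl(R\|\varphi''\|_2+R^2\|\varphi'\|_\infty\bigr).
\end{equation}
This extends to all $\psi\in X_R$ by continuity. So the functions $t\mapsto(u_n(t)-u(t),\varphi)$ are equicontinuous. They tend to $0$ pointwise by Step 1, and therefore uniformly on $[-T,T]$.

\medskip
\emph{Step 3: Proof of $(i)$.} By Step 1 and dominated convergence,
\[
\int_{-T}^T(u_n(t)-u(t),G(t))\,dt\to0\qquad\text{for all }G\in C_0^\infty(\R\times(-T,T)).
\]
Such $G$ are dense in $L^{q'}([-T,T],L^{p'})$, because $p'$ and $q'$ are finite. By Corollary \ref{strichartz}, $u$ and the $u_n$ are uniformly bounded in $L^q([-T,T],L^p)$. This proves $(i)$.
\end{proof}

\begin{remark}
We quoted \cite{IK} only for the existence of the continuous extension $S(t)$. This too follows from Lemma \ref{compact}, whose statement and proof involve only smooth solutions.

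Let $0<|t|\le\delta$ and $\phi\in X_R$, and take smooth $\phi_j\in X_R$ converging to $\phi$. By Lemma \ref{compact}, $S(t)\phi_j$ has a weak limit in $X_R$, which we take as the definition of $S(t)\phi$. It satisfies \eqref{rep} for every $z$. As in Step 1, $S(t)$ is then weakly sequentially continuous on $X_R$. By composition, the smooth flow map at any time $t\in\R$ has a weakly sequentially continuous extension $X_R\to X_R$. This extension is unique by density. Hence it does not depend on $R$, and the group law and \eqref{lip} persist.

Taking $R=\|\phi\|_2$ gives $\|S(t)\phi\|_2\le\|\phi\|_2$, and equality holds because $S(-t)S(t)\phi=\phi$. Finally, let $\phi_n\to\phi$ in norm and $t_n\to t$. Then $S(t_n)\phi_n\rightharpoonup S(t)\phi$ by weak continuity and \eqref{lip}. The norms also converge, so the convergence is strong. Thus $(t,\phi)\mapsto S(t)\phi$ is jointly continuous, and $\phi\mapsto S(\cdot)\phi$ is continuous from $L^2(\R)$ to $C([-T,T],L^2(\R))$.
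\end{remark}

\end{document}
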